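\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amsfonts,amssymb,bbm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{define}[thm]{DEFINITION}
\newtheorem{proposition}[thm]{PROPOSITION}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbbm 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Bh}{\widehat{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf The structures of state space of gapped open spin chains:
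a Goldstone theorem for arbitrary symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hilbert space of a finite open quantum system splits into enclosures and
noiseless factors. For a spin chain this structure can grow without bound with
the length. We show that exponential relaxation makes it finite, apart from
quasi-local conserved quantities. The result covers translation invariant local
dynamics, in continuous or discrete time, which preserve the infinite
temperature state. Neither detailed balance nor any form of the symmetry is
assumed. The algebra generated by the noise has finite index in the largest
algebra allowed by the quasi-local conservation laws. If it is a factor, its
superselection sectors form a fusion category, and the observables are a finite
index extension of the tensor product of the noisy and the noiseless ones.
Without quasi-local conserved quantities, boundedly many enclosures fill almost
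all of the Hilbert space of any segment. Continuous symmetries and strong
fragmentation then close the gap, for self-adjoint noise at least as fast as
the inverse square of the length.
\\[3ex]
Keywords: open system, Lindblad generator, spectral gap, Hilbert space
fragmentation, subfactor, fusion category
\end{abstract}

\section{Introduction}\label{intro}

An open quantum system forgets most of its initial state. In finite dimension,
Baumgartner and Narnhofer \cite{BN12} have described what it keeps. After a
decaying subspace is removed, the Hilbert space is an orthogonal sum of minimal
enclosures, and equivalent enclosures combine into noiseless tensor factors.
Their theorem holds for every semigroup. It therefore puts no limit on the
number of enclosures, and it does not relate this number to the speed of
relaxation.

For an extended system these two questions are central. A chain of $n$ spins
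with a continuous symmetry has a number of inequivalent enclosures which grows
like a power of $n$. Kinetic constraints can produce exponentially many. Such
growth can be harmless: independent dephasing of all spins has $2^n$
enclosures and relaxes at a fixed rate. There each enclosure is labelled by
local conserved quantities. In examples where the labels are not local, one
finds diffusion or still slower relaxation.

We prove a general law of this kind for chains at infinite temperature. If the
infinite chain relaxes exponentially, then only a finite amount of symmetry is
not accounted for by quasi-local conserved quantities. We make this precise
for the decomposition of finite segments, for the Jones index in the infinite
chain, and for its superselection sectors. The classical Goldstone argument
starts from a Lie group and a conserved current. Here the symmetry is an
arbitrary algebra of operators commuting with the noise, and its finiteness is
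derived.

The proof compares two estimates. Take a random symmetry of a long segment, and
ask how much of it survives when the segment is coupled to its surroundings in
windows of width $w$ at its two ends. An entropy count shows that, for suitable
$w$, a part of size at least $e^{-o(w)}$ survives. Exponential relaxation shows
that the surviving part is conserved in the whole chain, up to an error
$e^{-\beta w}$. One fixed $w$ then works for segments of every length.

\section{The setting of symmetries and slow relaxation in physics}\label{setting}

Generators of quantum dynamical semigroups have the form found in
\cite{GKS76,L76}. When there is a faithful stationary state, the invariant
observables are those which commute with the Hamiltonian and with the jump
operators and their adjoints \cite{F78}. Such operators are now called strong
symmetries \cite{BP12}. The decomposition of \cite{BN12} has been extended to
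infinite dimensional Hilbert spaces in \cite{CP16}. These results make no use
of a spatial structure.

Locality entered through the study of Hilbert space fragmentation
\cite{S20,K20}. Moudgalya and Motrunich \cite{MM22} describe conventional
symmetries and fragmentation in the same way, by the algebra which the local
terms generate and by its commutant. Li, Sala and Pollmann \cite{LSP23} apply
this description to Lindblad equations.

That a continuous symmetry can enforce low lying spectrum is the content of
Goldstone's theorem \cite{KRS66}. For noisy dynamics, slow modes have been
derived from charge and multipole conservation in \cite{OFL23,GWW24}. The work
closest to ours is \cite{MM24}. There the commutant is identified with the
ground state space of a frustration free operator, the generator of a Brownian
circuit. In a series of examples this generator is gapped for discrete
symmetries, and gapless for continuous symmetries and for fragmentation. Slow
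relaxation of fragmented chains under noise at a boundary, a related but
different problem, is studied in \cite{W25}. We know of no earlier theorem
which derives finiteness of an arbitrary commutant from a gap.

The natural measure of a symmetry in an infinite system is the Jones index
\cite{J83}. For conformal nets, Kawahigashi, Longo and M\"uger \cite{KLM01}
showed that a finite index for two intervals leaves only finitely many
superselection sectors. For spin chains, sectors are described by localizable
bimodules \cite{J23}, and their finiteness is obtained in \cite{HJJY25} by
assuming a finite index for the two half-lines. Fusion category symmetries of
chains are treated in this language in \cite{EJ25}. In the present paper the
finite index is a consequence of the dynamics.

Some of our tools are borrowed. The light cone estimate is of the kind proved
in \cite{P10,NVZ11}. Choosing a length at which an entropy is almost additive
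is an idea from Hastings' proof of the area law \cite{H07}. Averaging the Jones
projection is Popa's intertwining technique \cite{P06}. Standard facts on
II$_1$ factors and their bimodules can be found in \cite{AP,B97}.

\section{Setup and results}\label{setup}

Each site of $\Z$ carries the algebra of $q\times q$ matrices. For a finite
interval $\Lambda$ we write $\Hh_\Lambda$ for its Hilbert space and
$\A_\Lambda$ for its observables. These are the local observables. The
normalized trace $\tau$ is the infinite temperature state, and
$$\langle X,Y\rangle=\tau(X^\dag Y),\qquad \|X\|_2^2=\langle X,X\rangle .$$
The weak closure $\M$ of the local observables is a II$_1$ factor. All
subalgebras are unital $*$-algebras, and $\D'$ denotes the commutant of $\D$
in $\M$. The $\tau$-preserving conditional expectation onto $\D$ is $E_\D$.
Regarded as an orthogonal projection on $L^2$ it is written $e_\D$. The shift
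is mixing for $\tau$; in particular it fixes only the multiples of $\one$.

We work in the Heisenberg picture. The pair $\{j,j+1\}$ is called the bond $j$.
In continuous time, $\TT^t$ is generated by $\sum_j\Ll_j$, where
$$\Ll_j(X)=i[h_j,X]+\sum_\mu\Big(V_{j,\mu}^\dag XV_{j,\mu}
-\tfrac12\{V_{j,\mu}^\dag V_{j,\mu},X\}\Big)$$
are translates of one generator on a bond. On local observables $\TT^t$ is the
norm limit of the evolutions of finite chains \cite{NVZ11}. We fix $g>0$ with
$\|\Ll_j(X)\|\le g\|X\|$ for all local $X$. In discrete time, one step applies
translates $\Phi_j$ of a unital completely positive map, first on all even and
then on all odd bonds, and we put $g=1$. Interactions of longer finite range
reduce to these cases by grouping sites.

Let $\B_j$ be the algebra generated by $h_j$ and the $V_{j,\mu}$, or by the
Kraus operators of $\Phi_j$. We need four more algebras:
\begin{itemize}
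\item $\B_\Lambda$ is generated by the $\B_j$ with $\{j,j+1\}\subset\Lambda$.
\item $\Cc_\Lambda=\B_\Lambda'\cap\A_\Lambda$ contains the \textbf{symmetries}
of the isolated segment.
\item The \textbf{noise algebra} $\B\subset\M$ is the von Neumann algebra
generated by all $\B_j$.
\item $\Nn=\B'$ contains the \textbf{quasi-local conserved quantities}.
\end{itemize}
Here ``quasi-local'' means that the operator is an $L^2$-limit of local ones.
An extensive charge, or a product of rotations of all spins, is not of this
kind.

\begin{define}\textbf{Gapped chain:}\label{gapped}
The chain is called gapped if
\begin{enumerate}
\item the trace is stationary, $\tau\circ\TT^t=\tau$, and
\item there are $K,\gamma>0$ such that for all local $X$ and all $t$
\begin{equation}\label{gap}
\|\TT^t(X)-E_\Nn(X)\|_2\le Ke^{-\gamma t}\|X\|_2 .
\end{equation}
\end{enumerate}
\end{define}

We speak of \textbf{self-adjoint noise} if $h_j=0$ and all $V_{j,\mu}$ are
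self-adjoint. In this case the definition asks just for a spectral gap of the
generator. It also covers every chain, with any Hamiltonian part, which relaxes
exponentially in $L^2$ to $\tau$. Then $\Nn=\C\one$, as is shown in
Subsection \ref{cone}.

Each segment has a decomposition
\begin{equation}\label{dec}
\Hh_\Lambda=\bigoplus_a\C^{d_a}\otimes\C^{m_a},\qquad
\B_\Lambda=\bigoplus_aM_{d_a}\otimes\one,\qquad
\Cc_\Lambda=\bigoplus_a\one\otimes M_{m_a}.
\end{equation}
We call $a$ a \textbf{sector}. Its projection $z_a$ has the weight
$p_a=\tau(z_a)=d_am_a/q^{|\Lambda|}$. It consists of $m_a$ equivalent
\textbf{elementary enclosures} of dimension $d_a$, also known as Krylov
subspaces. For self-adjoint noise these are the minimal enclosures of
\cite{BN12}.

Cut $\Lambda$ into two intervals $\Lambda_1,\Lambda_2$. The sector projections
$z_a,z_b,z_c$ of $\Lambda,\Lambda_1,\Lambda_2$ commute, and $\tau(z_az_bz_c)$
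is a probability distribution. If $z_az_bz_c\neq0$, then $d_bd_c\le d_a$ and
$m_a\le m_bm_c$. With a gap, these inequalities can be reversed.

\begin{thm}\textbf{Enclosures of segments:}\label{segments}
Let the chain be gapped. For each $\eps>0$ there are $\delta>0$ and $n_0$,
depending only on $\eps,q,g,K,\gamma$, with the following properties.
\begin{enumerate}
\item If $|\Lambda_1|,|\Lambda_2|\ge n_0$, then with probability at least
$1-\eps$
$$d_bd_c\ge\delta\, d_a\qquad\text{and}\qquad m_a\ge\delta\, m_bm_c .$$
\item If $\Nn=\C\one$, then every interval $\Lambda$ has a set of sectors with
$$\sum p_a\ge1-\eps,\qquad\sum m_a^2\le1/\delta,\qquad
d_a\ge\delta\, q^{|\Lambda|}.$$
\end{enumerate}
\end{thm}

So, in the second case, at most $1/\delta$ elementary enclosures fill all but a
fraction $\eps$ of the Hilbert space, whatever the length. The proof is in
Subsection \ref{cutting}.

In the infinite chain, $\Bh=\Nn'$ is the largest algebra which respects all
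quasi-local conservation laws. It contains $\B$, and any difference between the
two is due to symmetries which are not quasi-local. We measure it by
$[\Bh:\B]$, the dimension of $L^2(\Bh)$ as a right module over $(\B,\tau)$.
For factors this is the Jones index. If $\B$ is the fixed point algebra of a
group acting outerly on $\Bh$, it is the order of the group.

\begin{thm}\textbf{Finiteness of the symmetry:}\label{index}
Let the chain be gapped. There is $\kappa>0$, depending only on $q,g,K,\gamma$,
such that:
\begin{enumerate}
\item $[\Bh:\B]\le1/\kappa$.
\item If $\B$ is a factor, then so is $\Nn$, and $\B\vee\Nn\simeq\B\otimes\Nn$
is a subfactor of $\M$ of index at most $1/\kappa$.
\end{enumerate}
\end{thm}

The centre of $\B$ consists of classical conserved labels, and $\B$ is a factor
when there are none. This is automatic if $\Nn=\C\one$. The second item is the
form which a single summand of (\ref{dec}) takes in infinite volume. The index
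cannot be removed from it, see Subsection \ref{closing}. The proof is in
Subsection \ref{indexproof}.

A finite index still allows infinitely many superselection sectors. Following
\cite{J23}, but in the trace representation, we call a Hilbert bimodule over
$\B$ \textbf{localizable} if the vectors which commute with all but finitely
many $\B_j$ are dense in it.

\begin{thm}\textbf{Fusion category of the symmetry:}\label{fusion}
Let the chain be gapped, and let $\B$ be a factor. Up to isomorphism there are
at most $2/\kappa^3$ irreducible localizable bimodules of finite index. So the
localizable bimodules of finite index form a unitary fusion category, and
$\B\subset\Bh$ is a subfactor of finite depth.
\end{thm}

The proof is in Subsection \ref{sectors}. All these conclusions concern the
algebras $\B_j$ alone. Read backwards, they are obstructions which no choice of
coupling constants can overcome.

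\begin{cor}\textbf{Goldstone theorem:}\label{goldstone}
Suppose that, for given algebras $\B_j$, one of the conclusions of Theorems
\ref{segments}, \ref{index}, \ref{fusion} fails for every choice of the
constants. Then no dynamics with these algebras is gapped. For self-adjoint
noise, the spectral gap of the open chain of $n\ge3$ sites is at most
$$\frac{6g}{n(n+1)} .$$
\end{cor}

For instance, suppose that $\Nn=\C\one$ and that the largest elementary
enclosure is a vanishing fraction of $\Hh_\Lambda$ as $|\Lambda|\to\infty$.
Then the corollary applies, however slowly this fraction vanishes, and whatever
causes it.

\section{Details and proofs concerning segments}\label{details}

\subsection{Factorization outside the light cone}\label{cone}

For a local $X$, let $\partial X$ be the finite set of bonds $j$ for which $X$
does not commute with $\B_j$. This set can be much smaller than the support.
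For $X\in\Cc_\Lambda$ it contains at most the two bonds which leave $\Lambda$.

\begin{lem}\label{factor}
Let $X,Y$ be local, with $\|X\|,\|Y\|\le1$ and
$\dist(\partial X,\partial Y)\ge w$. Then
$$\|\TT^t(X^\dag Y)-\TT^t(X)^\dag\,\TT^t(Y)\|\le3\,|\partial Y|\,e^{26gt-w/2}.$$
\end{lem}

\begin{proof}
If $\partial X$ or $\partial Y$ is empty, the left side vanishes. So assume
that neither is empty.

In continuous time it suffices to treat a large finite chain. Let
$\Delta_j(Y)$ be the supremum of $\|[U,Y]\|$ over the unitaries $U\in\B_j$.
Since $E_{\B_j'}$ is the average over conjugations with these unitaries,
$\|Y-E_{\B_j'}Y\|\le\Delta_j(Y)$. Since $\Ll_j$ vanishes on $\B_j'$, it follows
that $\|\Ll_j(Y)\|\le g\Delta_j(Y)$.

The sum of the $\Ll_i$ with $|i-j|\ge2$ generates contractions, and it commutes
with $[U,\,\cdot\,]$ for $U\in\B_j$. Duhamel's formula gives
$$\Delta_j(\TT^tY)\le\Delta_j(Y)
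+2g\int_0^t\sum_{|i-j|\le1}\Delta_i(\TT^sY)\,ds .$$
Multiply by $e^{\dist(j,\partial Y)}$, take the supremum over $j$, and apply
Gr\"onwall's lemma. As $2(1+2e)<13$,
\begin{equation}\label{LR}
\Delta_j(\TT^tY)\le2e^{13gt-\dist(j,\partial Y)} .
\end{equation}
The same holds for $X$. Now consider
$$\Gamma_j(X,Y)=\Ll_j(X^\dag Y)-\Ll_j(X)^\dag Y-X^\dag\Ll_j(Y)
=\sum_\mu[V_{j,\mu},X]^\dag[V_{j,\mu},Y].$$
It is bounded by $3g\|X\|\|Y\|$, and it vanishes if one argument lies in
$\B_j'$. Hence $\|\Gamma_j(X,Y)\|\le3g\Delta_j(X)\Delta_j(Y)$. The difference
which we have to estimate equals
$$\int_0^t\TT^{t-s}\Big(\sum_j\Gamma_j(\TT^sX,\TT^sY)\Big)ds .$$
Insert (\ref{LR}), and use
$$\dist(j,\partial X)+\dist(j,\partial Y)\ge\tfrac12\big(w+\dist(j,\partial Y)\big),
\qquad\sum_je^{-\dist(j,\partial Y)/2}\le5|\partial Y| .$$
The integrand is at most $60g|\partial Y|e^{26gs-w/2}$, which proves the claim.

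In discrete time, each of the $2t$ layers enlarges $\partial X$ and
$\partial Y$ by at most one bond in each direction. A layer is multiplicative
on $X^\dag Y$ as long as these sets are disjoint. So the difference vanishes
for $w\ge4t$. For $w<4t$ the stated bound exceeds $2$.
\end{proof}

Here is a first use. Suppose that $\tau$ is stationary and that
$\TT^tX\to\tau(X)\one$ in $L^2$ for all local $X$. For $N\in\Nn$, the operator
$N_\Lambda=E_{\A_\Lambda}(N)$ lies in $\Cc_\Lambda$. By the lemma,
$\langle X,N_\Lambda\rangle-\langle\TT^tX,\TT^tN_\Lambda\rangle\to0$ as
$\Lambda\uparrow\Z$. Letting then $t\to\infty$ gives
$\langle X,N\rangle=\overline{\tau(X)}\tau(N)$. So $\Nn=\C\one$, as was claimed
after Definition \ref{gapped}.

\subsection{Random symmetries}\label{random}

Let $\D\simeq\bigoplus_aM_{k_a}$ be a finite dimensional subalgebra of $\M$,
with minimal central projections $z_a$. We put
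$$r_\D=\sum_a\frac{k_a^2}{\tau(z_a)}\,z_a\ \ge\ \one .$$
With matrix units one checks that $r_\D=\sum_ix_ix_i^\dag=\sum_ix_i^\dag x_i$
for any orthonormal basis $(x_i)$ of $\D$. So $r_\D$ increases with $\D$, and
it is multiplicative for algebras on disjoint sets of sites. The symbol
$\int_\D dU$ denotes the Haar average over the unitary group of $\D$.

\begin{lem}\textbf{Haar averages.}\label{haar}
Let $\D,\F$ be finite dimensional, $\D_0\subset\D$ a subalgebra, and $z$ a
central projection of $\D$. Then
\begin{align}
\int_\D|U\rangle\langle U|\,dU&=r_\D^{-1}e_\D,\label{h1}\\
\int_\D\|E_{\D_0}(zU)\|_2^2\,dU&=\tau\big(z\,r_{\D_0}\,r_\D^{-1}\big),\label{h2}\\
\int_\D\|E_{\F'}(zU)\|_2^2\,dU&=\int_\F\|zE_{\D'}(V)\|_2^2\,dV.\label{h3}
\end{align}
In (\ref{h1}) both sides are operators on $L^2$, and $r_\D^{-1}$ acts by
multiplication.
\end{lem}

\begin{proof}
The blocks of $U$ are independent and have mean zero. By Schur orthogonality,
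the left side of (\ref{h1}) is a multiple of the identity on each $z_a\D$. This
space has dimension $k_a^2$ and carries the total weight $\tau(z_a)$. This
proves (\ref{h1}). Summing its expectations in the vectors $zx_i$, for an
orthonormal basis $(x_i)$ of $\D_0$, gives (\ref{h2}). Both sides of (\ref{h3})
equal $\int_\D\int_\F\tau(U^\dag zVzUV^\dag)\,dV\,dU$: integrate first over $V$
for the left side, and first over $U$ for the right side.
\end{proof}

We apply this to the noise algebras of short intervals. Put
$$s_w=\tau\big(\log r_{\B_{[1,w]}}\big),\qquad\ell_w=s_{2w}-2s_w .$$
The number $\ell_w$ is the entropy lost by removing the middle bond from an
interval of length $2w$.

\begin{lem}\textbf{A length with a small loss.}\label{scale}
Let $\eta>0$, $w_0\ge1$ and $k=\lceil4\eta^{-1}\log q\rceil$. Then
$\ell_w\le\eta w$ for some $w\in\{w_0,2w_0,\dots,2^kw_0\}$.
\end{lem}

\begin{proof}
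We have $\one\le r_{\B_{[1,w]}}\le q^{2w}\one$, so $0\le s_w/w\le2\log q$. The
$k+1$ numbers $\ell_w/2w=s_{2w}/2w-s_w/w$ therefore sum to at most $2\log q$.
\end{proof}

\subsection{Cutting the chain}\label{cutting}

The following estimate is the only place where the gap is used.

\begin{proposition}\textbf{A random symmetry is partly conserved.}\label{key}
Let the chain be gapped. For $0<\eps\le1$ there are $\delta>0$ and $n_0$,
depending only on $\eps,q,g,K,\gamma$, with the following property. Let $J$ be
a set of at most four bonds with mutual distances at least $n_0$. Let $\D$ be a
finite dimensional algebra of local observables which commutes with $\B_j$ for
all $j\notin J$. Let $z$ be a central projection of $\D$ with $\tau(z)\ge\eps$.
Then
$$\int_\D\|E_\Nn(zU)\|_2^2\,dU\ge\delta .$$
\end{proposition}

\begin{proof}
Let $w\le n_0/2$; both numbers are fixed at the end. The windows
$[j-w+1,j+w]$, $j\in J$, are disjoint. Consider
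$$\F=\bigotimes_{j\in J}\B_{[j-w+1,\,j+w]},\qquad
\F_0=\bigotimes_{j\in J}\B_{[j-w+1,\,j]}\otimes\B_{[j+1,\,j+w]} .$$
Then $\F_0\subset\F\cap\D'$.

\emph{The entropy count.} By (\ref{h1}), $\omega=r_\F^{-1}e_\F$ and
$\omega_0=r_{\F_0}^{-1}e_{\F_0}$ are density operators on $L^2$. Their relative
entropy is
$$\Tr\,\omega_0(\log\omega_0-\log\omega)
=\int_{\F_0}\big\langle V,(\log r_\F-\log r_{\F_0})V\big\rangle\,dV
=|J|\,\ell_w .$$
As $z$ is central in $\D'$, the map $\Pi:X\mapsto zE_{\D'}(X)$ is an orthogonal
projection. From $\F_0\subset\D'$ we get $\Tr(\Pi\omega_0)=\tau(z)$. By
(\ref{h3}),
$$p:=\Tr(\Pi\omega)=\int_\D\|E_{\F'}(zU)\|_2^2\,dU .$$
Relative entropy decreases under the measurement $\{\Pi,1-\Pi\}$, and a binary
entropy is at most $\log2$. So $4\ell_w\ge\tau(z)\log(1/p)-\log2$, which gives
\begin{equation}\label{static}
p\ge2^{-1/\eps}\,e^{-4\ell_w/\eps}.
\end{equation}

\emph{The use of the gap.} Fix $U$, and put $Y=zU$ and $X=E_{\F'}(Y)$. Both are
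local and have norm at most one. We have $\partial Y\subset J$, and $X$
commutes with each $\B_i$ inside the windows. So
$\dist(\partial X,\partial Y)\ge w$. Moreover $E_\Nn X=E_\Nn Y$, because
$\Nn\subset\F'$. Stationarity of $\tau$, Lemma \ref{factor} and (\ref{gap})
give, in this order,
\begin{align*}
\|X\|_2^2=\tau(X^\dag Y)=\tau\big(\TT^t(X^\dag Y)\big)
&\le|\langle\TT^tX,\TT^tY\rangle|+12e^{26gt-w/2}\\
&\le\|E_\Nn Y\|_2^2+2Ke^{-\gamma t}+12e^{26gt-w/2}.
\end{align*}
Take $t=\lfloor w/104g\rfloor$ and average over $U$. With
$\beta=\min(1/4,\gamma/104g)$ and $K'=12+2Ke^\gamma$,
\begin{equation}\label{dynamic}
\int_\D\|E_\Nn(zU)\|_2^2\,dU\ge p-K'e^{-\beta w}.
\end{equation}

\emph{The choice of $w$.} Take $w_0$ with
$K'e^{-\beta w_0/2}\le2^{-1-1/\eps}$. Lemma \ref{scale}, with
$\eta=\eps\beta/8$, provides $w$ between $w_0$ and $w_1=2^kw_0$ such that
$4\ell_w/\eps\le\beta w/2$. By (\ref{static}) and (\ref{dynamic}), the
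proposition holds with $\delta=2^{-1-1/\eps}e^{-\beta w_1/2}$ and $n_0=2w_1$.
\end{proof}

\begin{proof}\textit{of Theorem \ref{segments}:}

(1) The algebra $\D_1=\Cc_{\Lambda_1}\otimes\Cc_{\Lambda_2}$ contains
$\Cc_\Lambda$. It commutes with all $\B_j$, except at three bonds. Since
$m_a^2/p_a=q^{|\Lambda|}m_a/d_a$, the operator
$\rho=r_{\Cc_\Lambda}r_{\D_1}^{-1}$ has on $z_az_bz_c$ the value
$$\frac{m_a}{m_bm_c}\cdot\frac{d_bd_c}{d_a}.$$
Both factors are at most one. So it suffices to show $\tau(z)<\eps$ for the
spectral projection $z$ of $\rho$ belonging to $[0,\delta)$.

Suppose $\tau(z)\ge\eps$. The projection $z$ lies in $\D_1$ and commutes with
$\Cc_\Lambda$. Hence $\D=z\D_1z+(\one-z)\D_1(\one-z)$ contains $\Cc_\Lambda$
and has $z$ in its centre. Let $\theta$ be the central element of $\D_1$ which
gives, in each block, the relative rank of $z$. Then $zr_\D=z\theta r_{\D_1}$
and $\tau(z\theta^{-1})\le1$, the inverse being taken where $\theta\ne0$. On
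$\A_\Lambda$ we have $E_\Nn=E_\Nn E_{\Cc_\Lambda}$. So (\ref{h2}) gives
$$\int_\D\|E_\Nn(zU)\|_2^2\,dU\le\tau\big(z\,r_{\Cc_\Lambda}r_\D^{-1}\big)
=\tau\big(z\rho\,\theta^{-1}\big)<\delta ,$$
which contradicts Proposition \ref{key}.

(2) Let $|\Lambda|\ge n_0$ and $\D=\Cc_\Lambda$. Let $z$ be the sum of the
$z_a$ with $m_a^2/p_a>1/\delta$. For $\Nn=\C\one$, the integral in Proposition
\ref{key} equals $\tau(zr_\D^{-1})<\delta$, by (\ref{h2}). So $\tau(z)<\eps$.
The other sectors obey $m_a^2\le p_a/\delta$. This gives
$\sum m_a^2\le1/\delta$ and $d_a/q^{|\Lambda|}=p_a/m_a\ge\delta$. For shorter
intervals, $m_a^2/p_a\le q^{2n_0}$ in every sector, so it suffices to decrease
$\delta$.
\end{proof}

\section{The infinite chain and the effects of finite index}\label{infinite}

From now on $\kappa$ and $n_1$ denote the constants $\delta$ and $n_0$ of
Proposition \ref{key} for $\eps=1$. We use that proposition with $z=\one$.

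\subsection{The index}\label{indexproof}

We recall the basic construction for an inclusion $\D\subset\Rr$ of von Neumann
subalgebras of $\M$. The algebra $\langle\Rr,e_\D\rangle$ on $L^2(\Rr)$ is the
commutant of the right action of $\D$. It has a normal semifinite trace with
$\Tr(Xe_\D Y)=\tau(XY)$. The trace of a projection is the dimension of its
range over $\D$, and
\begin{equation}\label{basic}
\Tr(Ve_\D V^\dag e_\D)=\|E_\D(V)\|_2^2 .
\end{equation}
The elements of $\langle\Rr,e_\D\rangle$ which commute with $\Rr$ are the right
multiplications $y^o$ by elements $y\in\D'\cap\Rr$.

\begin{proof}\textit{of Theorem \ref{index}.1:}

Take finitely many unitaries $V_i\in\Bh$ and convex weights $\lambda_i$. The
$V_i$ commute with $\Nn$, so $E_\Nn(\sum_i\lambda_iV_i^\dag UV_i)=E_\Nn(U)$.
For $|\Lambda|\ge n_1$, Proposition \ref{key} therefore gives
$$\kappa\le\int_{\Cc_\Lambda}\Big\|\sum_i\lambda_iV_i^\dag UV_i\Big\|_2^2dU
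=\sum_{i,k}\lambda_i\lambda_k\,\big\|E_{\Cc_\Lambda'}(V_iV_k^\dag)\big\|_2^2 .$$
On $\A_\Lambda$ the map $E_{\Cc_\Lambda'}$ agrees with $E_{\B_\Lambda}$. So it
converges strongly to $E_\B$ as $\Lambda\uparrow\Z$. By (\ref{basic}), every
operator $S=\sum_i\lambda_iV_i^\dag e_\B V_i$ in $\langle\Bh,e_\B\rangle$ thus
satisfies
$$0\le S\le\one,\qquad\Tr\,S\le1,\qquad\Tr\,S^2\ge\kappa .$$
These inequalities pass to the closure of this convex set in $L^2(\Tr)$. The
closure has a unique element $S$ of smallest norm. By uniqueness, $S$ commutes
with $\Bh$ and is invariant under the shift. So $S=y^o$ with a shift invariant
$y$, which means $S=\lambda\one$. Now
$\kappa\le\lambda^2\,\Tr\,\one\le\lambda$, and
$[\Bh:\B]=\Tr\,\one\le1/\lambda\le1/\kappa$.
\end{proof}

For the remaining statements we need a quantitative form of Popa's criterion.

\begin{lem}\textbf{A large corner of finite index.}\label{corner}
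Let $\Rr$ be a II$_1$ factor, generated by an increasing sequence of finite
dimensional algebras $\Rr_n$. Let $\D\subset\Rr$ be a von Neumann subalgebra
with $\int_{\Rr_n}\|E_\D(V)\|_2^2\,dV\ge\kappa$ for all large $n$. Then
$\D'\cap\Rr$ has a minimal projection $f$ with
$$\tau(f)\ge\kappa,\qquad[f\Rr f:\D f]\le1/\kappa .$$
\end{lem}

\begin{proof}
The operators $S_n=\int_{\Rr_n}Ve_\D V^\dag dV$ are the orthogonal projections
of $e_\D$ onto a decreasing sequence of subspaces of $L^2(\Tr)$. So they
converge in $L^2(\Tr)$ and, being bounded, also strongly. The limit commutes
with $\Rr$. It has the form $y^o$, with $y\in\D'\cap\Rr$ and $0\le y\le\one$.
By (\ref{basic}), $\Tr\,S_n^2=\Tr(S_ne_\D)\ge\kappa$. Since $\Tr\,S_n=1$, we
get $\Tr\,(y^o)^2\ge\kappa$ and $\Tr\,y^o\le1$. Hence $\|y\|\ge\kappa$.

Let $f$ be any projection in $\D'\cap\Rr$. The range of $f^oe_\D f^o$ lies in
the closure of $\D f\subset f\Rr f$, so $f^oe_\D f^o\le ff^o$. Average this
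inequality over $\Rr_n$. As $\Rr$ is a factor, the averages of $f$ converge to
$\tau(f)\one$. We obtain
$$fyf\le\tau(f)f .$$
Let $f_0$ be the spectral projection of $y$ for $(\kappa/2,1]$. By the last
inequality, every nonzero projection of $\D'\cap\Rr$ below $f_0$ has trace at
least $\kappa/2$. So $f_0(\D'\cap\Rr)f_0$ is finite dimensional, and there is a
minimal projection $f$ with $yf=\|y\|f$. It follows that $\tau(f)\ge\kappa$ and
$\Tr\,f^o\le1/\kappa$.

By minimality, $\D f$ is an irreducible subfactor of $f\Rr f$. Let $z\ge f$ be
the smallest projection above $f$ in the centre of $\D$. The dimension of
$L^2(\Rr)f$ over $(\D,\tau)$ is
$$\Tr\,f^o=\frac{\tau(z)}{\tau(f)}\,[f\Rr f:\D f]\ \ge\ [f\Rr f:\D f].\qedhere$$
\end{proof}

\begin{proof}\textit{of Theorem \ref{index}.2:}

Put $E=E_{\B\vee\Nn}$, and let $|\Lambda|\ge n_1$. For a sector $a$, choose
orthonormal bases $(x_i)$ of $z_a\B_\Lambda$ and $(y_k)$ of $z_a\Cc_\Lambda$.
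The operators $p_a^{1/2}x_iy_k$ of all sectors form an orthonormal family in
$\A_\Lambda$. We have $E(x_iy_k)=x_iE(y_k)$ and
$\sum_ix_i^\dag x_i=(d_a^2/p_a)z_a$. Applying (\ref{h1}) first to $\A_\Lambda$
and then to $\Cc_\Lambda$ gives
$$\int_{\A_\Lambda}\|E(V)\|_2^2\,dV
\ \ge\ \sum_a\frac{d_a^2}{q^{2|\Lambda|}}\sum_k\|E(y_k)\|_2^2
\ =\ \sum_ap_a\int_{\Cc_\Lambda}\|E(z_aU)\|_2^2\,dU .$$
Since $\B$ is a factor, $\|z_aN\|_2^2=p_a\|N\|_2^2$ for $N\in\Nn$. From
$\langle N,z_aU\rangle=\langle z_aN,E(z_aU)\rangle$ we thus get
$\|E_\Nn(z_aU)\|_2^2\le p_a\|E(z_aU)\|_2^2$. The blocks $z_aU$ are independent
with mean zero, so
$$\int_{\A_\Lambda}\|E(V)\|_2^2\,dV\ \ge\
\int_{\Cc_\Lambda}\|E_\Nn(U)\|_2^2\,dU\ \ge\ \kappa .$$
Lemma \ref{corner}, with $\Rr=\M$, gives a minimal projection $f$ of
$(\B\vee\Nn)'$, which is the centre of $\Nn$. Each translate of $f$ is equal or
orthogonal to $f$. The shift is mixing, so $\tau(f)^2\in\{0,\tau(f)\}$, and
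$f=\one$. Thus $\Nn$ is a factor and $[\M:\B\vee\Nn]\le1/\kappa$. Commuting
subfactors of a finite factor generate their tensor product.
\end{proof}

\subsection{Counting the superselection sectors}\label{sectors}

The case $\B=\C\one$ is trivial. Otherwise $\B$ is infinite dimensional, and so
it is a II$_1$ factor. Let $\Q_n$ be the von Neumann algebra generated by those
$\B_j$ whose bonds do not meet $[-n,n]$. A vector in a bimodule is
\textbf{localized} if it commutes with some $\Q_n$.

Bimodules of finite index are finite sums of irreducible ones, and they obey
Frobenius reciprocity. We write $Y\prec Z$ if $Y$ is contained in $Z$. The
statistical dimension $d$ is additive and multiplicative, and for an
irreducible subfactor its square is the index. A vector $\xi$ is
\textbf{bounded} if the functionals $\langle\xi,x\xi\rangle$ and
$\langle\xi,\xi x\rangle$ on $\B$ have bounded densities with respect to
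$\tau$. If $\xi$ commutes with $\Q_n$, then so do these densities. Cutting
$\xi$ with their spectral projections shows that bounded localized vectors are
dense in a localizable bimodule. It follows that localizable bimodules are
closed under relative tensor products. They are also closed under sums,
conjugates and sub-bimodules, and $L^2(\B)$ is one of them.

\begin{lem}\label{test}
For each $n\ge n_1$ there are a projection $f\in\Q_n'\cap\B$ with
$\tau(f)\ge\kappa$ and a self-conjugate $\B$-bimodule $F$ with
$d(F)\le1/\kappa$, with the following property. If an irreducible bimodule $Z$
of finite index contains a nonzero vector $\zeta=f\zeta f$ which commutes with
$\Q_n$, then $Z\prec F$.
\end{lem}

\begin{proof}
Put $\Lambda=[-n,n]$. For large $N$, apply Proposition \ref{key} to
$$\D=\Cc_{[-N,-n-1]}\otimes\Cc_\Lambda\otimes\Cc_{[n+1,N]} .$$
With $\F=\B_{[-N,N]}$ we have $\Nn\subset\F'$, so (\ref{h3}) gives
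$\int_\F\|E_{\D'}(V)\|_2^2\,dV\ge\kappa$. For $V\in\F$, the operator
$E_{\D'}(V)$ lies in $\Q_n\vee\B_\Lambda$. So Lemma \ref{corner} applies to
$\Q_n\vee\B_\Lambda\subset\B$ and provides $f$.

The irreducible subfactor $(\Q_n\vee\B_\Lambda)f\subset f\B f$ is the tensor
product of the factor $\Q_nf$ and the matrix algebra $\B_\Lambda f$. Let $e$ be
a minimal projection of the latter. Then $\Q_ne\subset e\B e$ is irreducible,
of index at most $1/\kappa$. So the $\B$--$\Q_nf$ bimodule $X=L^2(\B)e$ has
$d(X)^2\le1/\kappa$, and $L^2(\B)f$ is a multiple of $X$. Put
$F=X\otimes\bar X$.

As a bimodule over $\Q_nf$, the space $fZf$ is a multiple of
$\bar X\otimes Z\otimes X$. The vector $\zeta$ generates a copy of the trivial
bimodule in it. By Frobenius reciprocity, $Z\prec F$.
\end{proof}

\begin{proof}\textit{of Theorem \ref{fusion}:}

Let $Y_1,\dots,Y_k$ be pairwise inequivalent irreducible localizable bimodules
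of finite index. In each $Y_i$ choose finitely many bounded localized vectors
$\xi_{i,s}$ such that both functionals
\begin{equation}\label{tracial}
x\mapsto\sum_s\langle\xi_{i,s},x\xi_{i,s}\rangle,\qquad
x\mapsto\sum_s\langle\xi_{i,s},\xi_{i,s}x\rangle
\end{equation}
are within $\kappa/4$ of $\tau$ in norm. This is possible. By Dixmier's
theorem, $\tau$ lies in the norm closed convex hull of the unitary conjugates
of any normal state. So one can take multiples of vectors $U\xi V$, for a unit
vector $\xi$ and unitaries $U,V$, and approximate them. Then choose $n\ge n_1$
so that all $\xi_{i,s}$ commute with $\Q_n$, and take $f$ and $F$ from Lemma
\ref{test}.

Let $P_i\in\B$ be the smallest projection with $P_i\xi_{i,s}f=\xi_{i,s}f$ for
all $s$. By (\ref{tracial}),
$$\tau(P_i)+\frac\kappa4\ \ge\ \sum_s\|P_i\xi_{i,s}\|^2
\ \ge\ \sum_s\|\xi_{i,s}f\|^2\ \ge\ \frac{3\kappa}4 ,$$
so $\tau(P_i)\ge\kappa/2$.

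Call $i$ and $j$ neighbours if $Y_j\prec Y_i\otimes F$. This relation is
symmetric and reflexive. An irreducible summand $Z$ of $Y_i\otimes F$ satisfies
$Y_i\prec Z\otimes F$, so $d(Z)\ge d(Y_i)/d(F)$. The dimensions of all summands
add up to $d(Y_i)d(F)$. So each $i$ has at most $d(F)^2\le\kappa^{-2}$
neighbours, itself included. We can therefore select at least $k\kappa^2$
indices of which no two are neighbours.

Let $i\ne j$ be two of them, and put $\eta=\xi_{i,s}f$ and $\eta'=\xi_{j,s'}f$.
The vector $\zeta=\bar\eta\otimes\eta'$ in $\bar Y_i\otimes Y_j$ commutes with
$\Q_n$ and satisfies $\zeta=f\zeta f$. If it were not zero, Lemma \ref{test}
would give an irreducible $Z\prec\bar Y_i\otimes Y_j$ with $Z\prec F$. Then
$Y_j\prec Y_i\otimes Z\prec Y_i\otimes F$, which is excluded. So $\zeta=0$.

Now $\|\zeta\|^2=\tau(yy')$, where $y$ and $y'$ are the densities of
$\langle\eta,x\eta\rangle$ and $\langle\eta',x\eta'\rangle$. Hence $y$ and $y'$
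have orthogonal supports. This holds for all $s,s'$, so $P_iP_j=0$. Adding the
traces of the selected projections gives $k\kappa^2\cdot\kappa/2\le1$.

This proves the bound, and with it that we have a fusion category. Finally,
$L^2(\M)$ is localizable, because local observables are localized vectors. So
is its sub-bimodule $L^2(\Bh)$. By Theorem \ref{index}, $\Bh$ is a factor, as
its centre is that of $\Nn$, and $[\Bh:\B]$ is finite. The tensor powers of
$L^2(\Bh)$ therefore contain only finitely many inequivalent irreducible
summands. This is the definition of finite depth.
\end{proof}

\subsection{Closing of the gap, and examples}\label{closing}

We use the following theorem of Gosset and Mozgunov \cite{GM16}. Consider a
translation invariant, frustration free sum of nearest neighbour projections.
Let $\gamma_n$ and $\gamma_m^\circ$ be its smallest nonzero eigenvalues on the
open chain of $n$ sites and on the ring of $m$ sites. For $n\ge3$ and $m>2n$,
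$$\gamma_m^\circ\ \ge\ \frac56\,\frac{n^2+n}{n^2-4}
\Big(\gamma_n-\frac6{n(n+1)}\Big).$$

\begin{proof}\textit{of Corollary \ref{goldstone}:}

The first statement is the contrapositive of the theorems. For the second,
consider the generators $E_{\B_j'}-{\rm id}$. They describe self-adjoint noise
with the same algebras: the jump operators are $r_{\B_j}^{-1/2}x_i$, for a
self-adjoint orthonormal basis $(x_i)$ of $\B_j$. Their negative sum
$G=\sum_j({\rm id}-E_{\B_j'})$ is a sum of projections on $L^2$. It is
frustration free, since each term annihilates $\one$.

Suppose $\gamma_n>6/n(n+1)$ for some $n\ge3$. Then all large rings have a gap
$\gamma>0$. On these rings, for $s\ge t>0$,
$$\|e^{-tG}X-e^{-sG}X\|_2\le e^{-\gamma t}\|X\|_2,\qquad
\|({\rm id}-E_{\B_j'})e^{-tG}X\|_2^2\le\|X\|_2^2/t .$$
Both bounds pass to the infinite chain. So its evolution converges
exponentially, and the limit commutes with every $\B_j$. The evolution also
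preserves the scalar products with elements of $\Nn$, since this is true for
open chains. The limit is therefore $E_\Nn$. The chain is gapped, contrary to
the first statement.

So $\gamma_n\le6/n(n+1)$. For any self-adjoint noise with these algebras,
$0\le-\Ll_j\le g({\rm id}-E_{\B_j'})$ on $L^2$, with equal kernels. The min-max
principle finishes the proof.
\end{proof}

Four examples show the scope of the theorems.

\begin{description}
\item[(i)] \emph{Every finite group occurs.} Let each site carry the regular
representation $u$ of a finite group $H$. Let $\B_j$ consist of all invariant
operators on the bond, and put $\Ll_j=E_{\B_j'}-{\rm id}$. The operators $u_h$
are orthonormal, so the $E_{\B_j'}$ commute and the chain is gapped. Here
$\Cc_\Lambda$ is spanned by the $u_h^{\otimes|\Lambda|}$ for $|\Lambda|\ge2$,
$\Nn=\C\one$, and $[\M:\B]=|H|$.

\item[(ii)] \emph{The tensor product in Theorem \ref{index}.2 can be a proper
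subfactor.} On qubits, grouped in pairs, take the jump operators
$\sigma^x_{2i}\sigma^x_{2i+1}$ and $\sigma^y_{2i+1}\sigma^y_{2i+2}$. Products of
Pauli matrices are eigenvectors with integer eigenvalues, so the chain is
gapped. No nontrivial product of jump operators commutes with all of them, so
$\B$ is a factor. The algebra $\Nn$ is generated by the
$\sigma^y_{2i}\sigma^y_{2i+1}$ and $\sigma^x_{2i+1}\sigma^x_{2i+2}$. Hence
$\B\vee\Nn$ consists of the observables which are invariant under the rotations
by $\pi$ about the $x$ and $y$ axes. Its index is $4$.

\item[(iii)] \emph{One cannot take $\eps=0$.} Add dephasing of all sites to the
East model, in which a spin may flip only if its left neighbour is up. This
chain is gapped \cite{AD02}, and $\Nn=\C\one$. A segment of $n$ sites has $n+1$
sectors, labelled by the position of the first up spin. Their weights decrease
exponentially.

\item[(iv)] \emph{The power in Corollary \ref{goldstone} is optimal.} Let the
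jump operator be the exchange of two neighbouring sites. Then $\Nn=\C\one$ and
$\B$ is the algebra of $U(q)$-invariant observables, which has infinite index
for $q\ge2$. The gap of the open chain is of order $n^{-2}$.
\end{description}

\section{Conclusion and remarks}

The decomposition of \cite{BN12} holds for every finite system. For a chain at
infinite temperature, exponential relaxation restricts how it can depend on the
length. There are three layers:
\begin{enumerate}
\item \textbf{Quasi-local conserved quantities}, classical or quantum. They may
be extensive in number, and they are compatible with a gap.
\item \textbf{A finite symmetry} which is not quasi-local. In the absence of
classical labels it is described by a fusion category.
\item \textbf{Rare sectors}, whose total weight can be made arbitrarily small.
\end{enumerate}
Any further structure closes the gap. Diffusion of a conserved charge and the
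slow dynamics of a fragmented chain are, in this sense, instances of one
theorem.

We state the limits of the result. The conditions are necessary for a gap, and
we do not claim that they are sufficient. Rare sectors are not controlled, so
the theorems give no information on scar states. The constants are explicit but
very small, because Lemma \ref{scale} searches through many dyadic lengths. The
restriction to one dimension enters through the bounded number of cuts. In
higher dimensions the entropy lost in a window grows with the surface, and the
comparison of (\ref{static}) with (\ref{dynamic}) fails.

The dynamical half of the proof needs only a stationary state. The entropy
count, on the other hand, uses that this state is a trace. Extending it to
Gibbs states at finite temperature, and to steady states out of equilibrium,
remains open. So does the question which fusion categories can occur.

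\end{document}
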